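# Higgs tadpoles in the heavy quark $\overline{\rm MS}$ masses, summed to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum in closed form, to all loop orders, the terms of the t- and b-quark $\overline{\rm MS}$ masses that are most singular for a light Higgs boson. This gives the leading term of every four-loop electroweak correction to the t mass, about $-90$ MeV in all. For the b-quark at its own mass scale the leading series diverges at the measured Higgs mass, but its closed form is finite and positive for every Higgs mass.

## I Introduction

Two recent calculations [1,2] have taken the electroweak part of the relation between the pole and $\overline{\rm MS}$ masses of the t-quark to three loops. As at one loop [3], it is dominated by the Higgs tadpoles which make the $\overline{\rm MS}$ mass gauge independent [4]. Willey [5] showed that for a light Higgs boson these terms compete with QCD. At $M_H=100$ GeV he found no solution for $\bar m_b(\bar m_b)$, and a negative moment in the QCD sum rules. The two-loop results [6–8] did not cure this. For the b-quark the corrections of order $\alpha$, $\alpha\alpha_s$ and $\alpha^2$ are all between 1.5 and 2 GeV in size [8], and we know of no three-loop result. The usual remedy is to adopt another definition of the mass [8–10].

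Here we keep the definition and sum the series. We obtain the highest power of $1/M_H^2$ at every electroweak order, with QCD corrections through $\alpha_s^3$. We also obtain the next two powers without QCD, and the analytic form of all the remaining ones.

The method combines two known ideas: counting the quartic coupling as a one-loop quantity [11], and separating hard and soft momenta in the effective potential [12]. The vacuum integrals are taken from [13,14].

## II All-orders treatment

As in [2,5], we keep the strong coupling, the top Yukawa coupling and the potential $-m^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2$, and work to first order in $y_b$. The W and Z are restored below. The $\overline{\rm MS}$ mass is

$$\bar m_f^2(\mu)=\frac{y_f^2(\mu)\,m^2(\mu)}{2\lambda(\mu)},\qquad f=t,b. \tag{1}$$

Pole masses are written $M$, and $v^2=1/(\sqrt2G_F)$. We define

$$x=\frac{M_t^2}{16\pi^2v^2},\quad h=\frac{M_H^2}{M_t^2},\quad \kappa=\frac{24x}{h},\quad L=\ln\frac{M_t^2}{\mu^2},\quad a=\frac{\alpha_s(\mu)}{\pi}. \tag{2}$$

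Let $\hat m_f(\mu)=z_fM_f$ be the $\overline{\rm MS}$ mass which pure six-flavor QCD assigns to the pole mass $M_f$.

The term of order $x^k$ in $\bar m_f/M_f$ has poles up to $h^{-k}$. We therefore rearrange the series in powers of $h$ at fixed $\kappa$:

$$\frac{\bar m_f}{M_f}=\sum_{p\ge0}h^{p/2}F_p(\kappa). \tag{3}$$

Thus $F_0$ collects the highest pole at every order. Our main result, derived in the Appendix, is

$$F_0=z_f\sqrt{\frac{1+\kappa A}{1+\kappa B}},\qquad F_1=0,\qquad 
F_p=\frac{F_0\,P_p}{[(1+\kappa A)(1+\kappa B)]^{\lfloor p/2\rfloor}}\quad(p\ge2). \tag{4}$$

At each order in $a$, the $P_p$ are polynomials in $\kappa$ and $\ln h$.

The functions $A$ and $B$ are the same for both quarks, and are fixed by pure QCD. Write the vacuum energy of a quark of squared $\overline{\rm MS}$ mass $T$ as

$$W=\frac{3T^2}{16\pi^2}\,w(\ell),\qquad \ell=\ln\frac{T}{\mu^2},\qquad u=w+\tfrac12w'. \tag{5}$$

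Then

$$A=-z_t^4\,u'(\ell),\qquad B=-z_t^4\,[u(\ell)+u'(\ell)],\qquad \ell=L+2\ln z_t. \tag{6}$$

The vacuum energy is known through four loops. Eqs. (4.35)–(4.37) and (5.3) of [13] give

$$\begin{aligned}u={}&1-\ell+a\left(2\ell^2-\tfrac{10}{3}\ell+\tfrac{10}{3}\right)+a^2\left(-\tfrac{23}{6}\ell^3+\tfrac{37}{3}\ell^2-20.2958\,\ell+21.5882\right)\\&+a^3\left(\tfrac{115}{16}\ell^4-\tfrac{133}{4}\ell^3+72.828\,\ell^2-137.278\,\ell+168.431\right).\end{aligned} \tag{7}$$

For $a=0$ we have $A=1$ and $B=L$. The term of first order in $\kappa$ in $F_0/z_f$ is

$$\tfrac12\kappa(A-B)=\tfrac12\kappa\left[1-L+a\left(\tfrac23+4L-2L^2\right)+\dots\right].$$

This is the one-loop top tadpole of [3,5], with the QCD correction found in [6,7].

In the full standard model $F_0$ keeps the same form, with

$$A\to A-\sum_{V=W,Z}n_V\frac{M_V^4}{M_t^4},\qquad B\to B-\sum_{V=W,Z}n_V\frac{M_V^4}{M_t^4}\left(\ln\frac{M_V^2}{\mu^2}+\frac23\right), \tag{8}$$

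where $n_W=\frac12$ and $n_Z=\frac14$. At one loop this reproduces the W and Z tadpoles in Eq. (32) of [7].

In the gaugeless model with $a=0$ we also obtain $F_2$ and $F_3$. Up to terms of order $h^2$ times logarithms, at fixed $\kappa$,

$$\frac{\bar m_f^2}{M_f^2}=(1+2xc_f)\,\frac{1+\kappa(1+xA_1)}{1+\kappa(L+xB_1)}, \tag{9}$$

with

$$\begin{gathered}c_t=4-\tfrac32L-2\pi\sqrt h,\qquad c_b=-\tfrac54+\tfrac32L,\\ A_1=10-8\pi\sqrt h,\qquad B_1=10+\tfrac{\pi^2}{3}+13L-3L^2-4\pi(1+2L)\sqrt h .\end{gathered} \tag{10}$$

Expanded in $x$, this gives the coefficients of $h^{-k}$, $h^{1-k}$ and $h^{3/2-k}$ at $k$ loops, for every $k$.

For numbers we take $M_t=172.56$ GeV, $M_H=125.20$ GeV and $\alpha_s(M_t)=0.10745$ from [2], with $v=246.22$ GeV. Then $x=0.003110$, $h=0.5264$ and $\kappa=0.1418$. The W and Z terms are left out of the numbers.

### (1) t-quark $\overline{\rm MS}$ mass

At $\mu=M_t$ the QCD relation is $z_t=1-\frac43a-9.1254a^2-80.405a^3$ [15]. Inserting it in (6) gives

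$$A=1-2a-12.650a^2-153.18a^3,\qquad B=-\tfrac83a-5.321a^2-33.97a^3. \tag{11}$$

Through four loops, (4) becomes

$$\begin{aligned}F_0-z_t={}&\kappa\left(\tfrac12-\tfrac13a-8.672a^2-97.96a^3\right)+\kappa^2\left(-\tfrac18+\tfrac43a+4.911a^2\right)\\&+\kappa^3\left(\tfrac1{16}-\tfrac58a\right)-\tfrac5{128}\kappa^4 .\end{aligned} \tag{12}$$

The last term at each power of $\kappa$ is a four-loop term, beyond the reach of [1,2]. At order $\alpha\alpha_s^3$ it is the whole of the power-singular part. At order $\alpha^4$, (9) supplies two further powers:

$$\left.\frac{\bar m_t(M_t)}{M_t}\right|_{\alpha^4}=x^4\left[-\frac{12960}{h^4}+\frac{38016+288\pi^2}{h^3}-\frac{25920\,\pi}{h^{5/2}}+\dots\right]. \tag{13}$$

Table 1 compares (12) with the complete gaugeless results of [2]. The leading term is within 2% at order $\alpha\alpha_s^2$. It is off by about 30% at orders $\alpha\alpha_s$ and $\alpha^2\alpha_s$, and by a factor of two at order $\alpha^3$, since the physical $h$ is not very small. For the same reason the three terms of (13) are comparable, each a few MeV.

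The leading four-loop terms add up to $-89$ MeV, mostly from $\alpha\alpha_s^3$. This is larger than the whole three-loop electroweak shift of $-53$ MeV [2].

### (2) b-quark $\overline{\rm MS}$ mass

If $A\ne B$, then $F_0^2$ has a simple zero at $\kappa=-1/A$ and a simple pole at $\kappa=-1/B$. The series for $F_0$ therefore has radius of convergence

$$\kappa_c=\frac1{\max(|A|,|B|)}. \tag{14}$$

By (4), every other $F_p$ converges inside the same circle. For $B>|A|$ the $k$-th term of $F_0/z_f$ behaves at large $k$ as $(-\kappa B)^k\sqrt{(1-A/B)/(\pi k)}$.

For the t-quark at $\mu=M_t$ we are well inside the circle. For the b-quark we are not. Take $a=0$ and $\mu=M_b=4.9$ GeV, as the mass is chosen in [5]. Then $L=7.123$, $\kappa L=1.01$, and

$$F_0=\sqrt{\frac{1+\kappa}{1+\kappa L}}=1-0.434+0.344-0.293+0.261-\dots \tag{15}$$

The series diverges, while the closed form equals $0.754$. The three-loop term, $\kappa^3(1+L+3L^2-5L^3)/16$, amounts to $-1.4$ GeV.

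The singularity lies at negative $\kappa$, so it does not affect the closed form at any physical Higgs mass. Table 2 shows that the corrections (9) to the closed form are about 5% for $M_H$ from 50 to 150 GeV.

We can now return to the condition $\bar m_b(\mu)=\mu$. If only the one-loop term of $F_0$ is kept, $\xi=\bar m_b/M_b$ obeys

$$\xi-\kappa\ln\xi=1-\tfrac12\kappa(7.123-1).$$

The left side is at least $\kappa(1-\ln\kappa)$, so the solution disappears when $\kappa$ rises past $0.172$, that is, when $M_H$ falls to 114 GeV. This is the failure seen in [5]. With the full $F_0$ the condition is instead

$$\bar m_b^2\left[1+\kappa\ln\frac{M_t^2}{\bar m_b^2}\right]=M_b^2(1+\kappa). \tag{16}$$

Since $\ln(M_t^2/M_b^2)>1$, the left side increases strictly on $0<\bar m_b\le M_b$. It starts from zero and ends above the right side. Hence there is exactly one solution in this interval for every $M_H>0$. The solution decreases as $\kappa$ grows, and tends to the root of $\bar m_b^2\ln(M_t^2/\bar m_b^2)=M_b^2$, which is 1.60 GeV. The sensitivity to the Higgs mass thus saturates.

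For the t-quark the corresponding equation is $\eta(1-\kappa\ln\eta)=1+\kappa$, with $\eta=\bar m_t^2/M_t^2$. The left side has maximum $\kappa e^{1/\kappa-1}$, so a solution requires $\kappa\le0.466$, or $M_H\ge69$ GeV. In this approximation it is the t-quark that loses its self-consistent mass when the Higgs boson is light.

## III Running of $\bar m_b(\mu)$ below the top mass

At low scales the powers of $aL$ in $B$ must also be summed. At leading order in $h$, the numerator and denominator in (4) are $2m^2/M_H^2$ and $2\lambda v^2/M_H^2$. The anomalous dimension of $m^2$ is of order $x$, so $A$ is independent of $\mu$. In the beta function of $\lambda$ only the terms $y_t^4a^n$ survive. These are $16\pi^2\,d\lambda/d\ln\mu=-6y_t^4(1+\frac43a+\dots)$ [13], so that

$$\frac{dB}{d\ln\mu^2}=-z_t^4\left(1+\tfrac43a+\dots\right). \tag{17}$$

The six-flavor QCD equations are

$$\frac{d\ln z_t}{d\ln\mu^2}=-a-\tfrac{27}8a^2,\qquad \frac{da}{d\ln\mu^2}=-\tfrac74a^2-\tfrac{13}8a^3.$$

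With next-to-leading logarithmic accuracy the solution of (17) is then

$$B(\mu)=B(M_t)+\left[z_t^4\left(\frac4{9a}-\frac{71}{72}\right)\right]_{M_t}^{\mu}, \tag{18}$$

as is checked by differentiating.

From (11), $A=0.911$ and $B(M_t)=-0.099$, while $z_t(M_t)=0.9405$. Two-loop running to $\mu=4.9$ GeV gives $\alpha_s=0.193$, $z_t=1.365$ and $B=12.1$. Thus $\kappa B=1.7$ at the measured Higgs mass. QCD moves the b-quark series for $F_0$ well outside its circle of convergence, which it reenters only for $M_H$ above about 165 GeV.

The summed values of $\bar m_b/\hat m_b$ are given in Table 2. At $\mu=2.2$ GeV we find similarly $\alpha_s=0.237$, $z_t=1.560$ and $B=19.6$. Taking $\hat m_b(4.9\ {\rm GeV})=4.0$ GeV, the leading approximation gives $\bar m_b(\bar m_b)\approx2.5$ GeV at the measured Higgs mass. At $M_H=100$ GeV, where [5] has no entry, it gives about 2.2 GeV.

## IV Tadpoles and the QCD sum rules

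The moments ${\cal M}_n$ of the b-quark vacuum polarization are governed by the low energy theory, whose mass parameter differs from $\bar m_b$ [9]. The Appendix shows that, at leading order in $h$, the mass which propagates is $\hat m_b$, to all orders in $\kappa$. The moments are then the pure QCD functions of $\hat m_b$.

The Born term is proportional to $\hat m_b^{-2n}$. Written in terms of $\bar m_b$, it is

$${\cal M}_n\propto\bar m_b^{-2n}\left(\frac{1+\kappa A}{1+\kappa B}\right)^n. \tag{19}$$

A single tadpole insertion, as used in [5], replaces the last factor by $1-n\kappa(L-1)$. For $n=1$ and $M_H=100$ GeV this is $-0.36$. The negative moment, and the rapid deterioration with $n$, both come from truncating the positive factor in (19). The sum rules determine the QCD mass, and a much smaller $\bar m_b$ is not in conflict with them.

## V Conclusions

The large tadpole corrections to the quark masses sum to the square root of a ratio of two linear functions of $M_t^4/(v^2M_H^2)$. The less singular terms introduce no new singular points. This extends the leading terms from three loops for the t-quark, and two loops for the b-quark, to all electroweak orders. It also locates and removes the breakdown found in [5].

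There are two limits to these results. The four-loop terms are the most singular ones, and we have no bound on the remainder, whose size at lower orders can be read from Table 1. The radius (14) is exact for $F_0$, but we have not determined the radius of the complete series at finite $h$.

## Appendix A: details of the power counting

The identity (1) does not by itself imply (4). A top loop induces a cubic Higgs vertex which does not vanish with $M_H$. Loops of light Higgs bosons built from this vertex can produce new inverse powers of $M_H$ at high orders, so these loops must be controlled.

**Parameters.** Shift the renormalized scalar field by its exact vev $\phi$, so that no tadpole graphs remain. This choice does not affect the relation of $y_f,\lambda,m^2$ to $M_f,M_H,v$. Use as parameters

$$\phi,\qquad T=\tfrac12y_t^2\phi^2,\qquad \Lambda=2\lambda\phi^2,\qquad G=\lambda\phi^2-m^2. \tag{A1}$$

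The Yukawa coupling is $\sqrt{2T}/\phi$. The cubic and quartic scalar couplings are proportional to $\Lambda/\phi$ and $\Lambda/\phi^2$. We put the squared masses $M_H^2$ and 0 in the Higgs and Goldstone propagators, and treat $\Lambda+G-M_H^2$ and $G$ as two-point vertices.

Four conditions fix (A1): the vanishing of the one-point function, the Higgs pole, the top pole, and the value of $v^2$ given by the charged current correlator at zero momentum. The limit $h\to0$ at fixed $\kappa$ is

$$T\sim1,\qquad M_H\sim\delta,\qquad 1/\phi\sim\delta,\qquad \Lambda,G\sim\delta^2,\qquad\delta=\sqrt h. \tag{A2}$$

**Hard and soft graphs.** We use the large mass expansion in dimensional regularization [16]. Hard subgraphs contain the top lines and are irreducible with respect to light lines. They are Taylor expanded in the light masses and momenta, and become local vertices of a soft graph. For the top pole we use the standard extension with a static quark field, expanded about the complex pole [17].

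A soft graph has the single scale $M_H$, so its size follows from dimensional analysis, up to logarithms. Give each vertex the weight

$$\omega=\Delta-4+n. \tag{A3}$$

Here $\Delta$ is the dimension of its operator, including any factors of $\Lambda$, $G$ or $M_H^2$, and $n$ is the number of factors $1/\phi$. A soft graph of mass dimension $D$ is of order $M_H^D\,\delta^{\sum\omega}$.

Consider a hard subgraph with $N$ external scalars. Each brings at least one factor $1/\phi$, so $n\ge N$. If there are internal scalar lines, one of them ends on a Yukawa vertex. Since $n-N$ is even by the symmetry $\Phi\to-\Phi$, we then have $n\ge N+2$. The weights are therefore as follows.

- The tree-level cubic and quartic vertices have $\omega=2$ and $4$.
- Hard vertices with only scalar legs have $\omega\ge2N-4$. Equality holds only for graphs of quarks and gluons at zero external momentum, which are derivatives of the QCD vacuum energy $W$. All others have $\omega\ge2N-2$.
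- Vertices with gluons or light quarks have $\Delta\ge N+4$, by gauge, Lorentz and chiral invariance. Hence $\omega\ge2N$, and $\omega=0$ only for the QCD Lagrangian.
- Vertices with a static top pair and $N\ge1$ have $\omega\ge2N-1$. The only one with $\omega=1$ is the single Higgs vertex. For $N=0$ the mass term is removed by expanding about the pole, and $\omega=0$ only for the static QCD Lagrangian.

Apart from QCD, the only vertices with $\omega\le0$ are thus the one- and two-point vertices of

$$U(\phi)=-\tfrac12m^2\phi^2+\tfrac14\lambda\phi^4+W. \tag{A4}$$

The one-point vertex cannot occur inside an irreducible graph. We take the two-point vertices as unknowns, along with the shifts of $T$ and $\phi^2$:

$$e_1=\frac{U''}{M_H^2}-1,\qquad e_2=\frac{U'}{\phi M_H^2},\qquad e_3=\frac T{\hat m_t^2}-1,\qquad e_4=\frac{\phi^2}{v^2}-1. \tag{A5}$$

Since $U''=\Lambda+G+W''$ and $U'/\phi=G+W'/\phi$, the ratios $\Lambda/M_H^2$ and $G/M_H^2$ are linear in $\kappa$. Their coefficients are power series in the $e_i$.

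**The four conditions.** Each condition equates one $e_i$ to a sum of hard corrections and soft graphs. The hard corrections start at order $\delta^2$ and come in even powers. The soft graphs are smaller.

- A soft one-point graph needs a vertex with $\omega\ge2$. It is at most $M_H^3\delta^2$, compared with $\phi M_H^2\sim M_H^3\delta^{-2}$.
- A soft Higgs self-energy needs two vertices with $\omega\ge2$, or one with $\omega\ge4$.
- A soft irreducible graph in the current correlator is at most $M_H^2$, compared with $\phi^2$.
- A soft top self-energy is scaleless unless it contains a Higgs line. It is at most $M_H\delta^2\sim\delta^3$, and this order is reached only by single Higgs exchange.

The first three are of relative order $\delta^4$. The same is true of soft corrections to the b mass, because each scalar attached to the mass operator costs a factor $1/\phi$. Hence $y_b\phi/\sqrt2=\hat m_b[1+O(\delta^2)]$, as used in Section IV.

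The conditions thus read $e_i=\delta^2R_i(e,\kappa,\delta)$, with $R_i$ a formal power series in $\delta$ and the $e_j$. Iteration gives a unique solution with $e_i=O(\delta^2)$, and involves no division. Every vertex other than those of QCD now has positive weight. At a given order in $\delta$ and $a$ only finitely many graphs contribute, so the coefficients are polynomials in $\kappa$ and $\ln h$. The ordinary loop expansion solves the same four conditions, and is recovered by expanding in $\kappa$.

**The explicit solution.** Below order $\delta^4$ the scalar conditions contain no soft graphs. They are

$$U'=0,\qquad U''=Z_HM_H^2,\qquad v^2=Z_G\phi^2. \tag{A6}$$

Here $Z_H$ and $Z_G$ are the hard kinetic coefficients of the Higgs and charged Goldstone fields, and $W$ now includes its first Yukawa correction. With $s=\phi^2$, (5) gives

$$s\frac{dW}{ds}=\frac{6T^2}{16\pi^2}\,u,\qquad s^2\frac{d^2W}{ds^2}=\frac{6T^2}{16\pi^2}\,(u+u').$$

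Solving (A6) for $m^2$ and $\lambda$,

$$2m^2=Z_HM_H^2\,[1-Ku'],\qquad 2\lambda\phi^2=Z_HM_H^2\,[1-K(u+u')],\qquad K=\kappa\,\frac{T^2}{M_t^4}\frac{Z_G}{Z_H}. \tag{A7}$$

At leading order $Z_H=Z_G=1$ and $T=z_t^2M_t^2$. With $A$ and $B$ defined by (6), we have therefore shown that

$$\frac{2m^2}{M_H^2}=1+\kappa A+\nu_1,\qquad \frac{2\lambda v^2}{M_H^2}=1+\kappa B+\nu_2,\qquad \frac{y_f^2v^2}{2\hat m_f^2}=1+\nu_3. \tag{A8}$$

Each $\nu_i$ is a series in $\delta$ which starts at $\delta^2$ and has polynomial coefficients. Insert (A8) in (1) and expand the square root in the $\nu_i$. At order $\delta^p$ there are at most $\lfloor p/2\rfloor$ factors of $\nu_i$, and each brings at most one power of $1/(1+\kappa A)$ or $1/(1+\kappa B)$. This proves (4).

For (9) we set $a=0$ and need three known inputs.

First, the one-loop top contributions to the Higgs and W self-energies [3] give

$$Z_H=1-6x(L+\tfrac23),\qquad Z_G=1-6x(L-\tfrac12).$$

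Second, the one-loop quark self-energies without tadpoles [3,5] give $y_f\phi/\sqrt2=M_f(1+xc_f)$, with $c_b$ as in (10) and

$$c_t=\tfrac12-\tfrac32L-\int_0^1dt\,(2-t)\ln[t^2+h(1-t)].$$

Its expansion through $\sqrt h$ is the $c_t$ of (10). The $\sqrt h$ term is the soft Higgs exchange.

Third, the two-loop effective potential at $\lambda=m^2=0$ [14] adds to $w$ the term

$$x\left(-3\ell^2+16\ell-23-\tfrac{\pi^2}{3}\right).$$

It follows that

$$\begin{gathered}-u'=1+x(6\ell-13),\qquad -(u+u')=\ell+x\left(3\ell^2-7\ell+2+\tfrac{\pi^2}3\right),\\ \ell=L+2xc_t,\qquad K=\kappa\,[1+x(4c_t+7)].\end{gathered} \tag{A9}$$

Substitution in (A7) gives $A_1=4c_t+6L-6$ and $B_1=(4L+2)c_t+3L^2+2+\pi^2/3$. These are the values in (10).

As a check, the terms of (A7) which survive at $M_H=0$ are

$$\lambda=192\pi^2x^2\left[L+x\left(10+\tfrac{\pi^2}3+12L-15L^2\right)\right],\qquad y_t^2=32\pi^2x\,[1+x(11-9L)].$$

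Through order $x^3$ they satisfy the renormalization group equation

$$\frac{d\lambda}{d\ln\mu}=\frac{12\lambda y_t^2-6y_t^4}{16\pi^2}+\frac{30y_t^6}{(16\pi^2)^2}.$$

**The W and Z.** Since $\bar m_f$ is gauge independent, we may use the unitary gauge and count $M_W$ and $M_Z$ as hard. The weak couplings are hard masses divided by $\phi$, like $y_t$. The only new light boson is the photon, whose vertices have $\omega\ge1$. At leading order the only change is the addition of the one-loop term $\sum_Vn_V(M_V^4/M_t^4)[\ln(M_V^2/\mu^2)-\frac56]$ to $z_t^4w$. Since $M_V^2$, like $T$, is proportional to $\phi^2$, (A7) then gives (8).

## References

1. D. Gaggero and C. Williams, arXiv:2609.40229.
2. M. A. Bezuglov, B. A. Kniehl and O. L. Veretin, arXiv:2612.33744.
3. R. Hempfling and B. A. Kniehl, Phys. Rev. D51, 1386 (1995).
4. J. Fleischer and F. Jegerlehner, Phys. Rev. D23, 2001 (1981); F. Jegerlehner, M. Yu. Kalmykov and B. A. Kniehl, arXiv:1212.4319.
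5. R. S. Willey, hep-ph/0101291.
6. F. Jegerlehner and M. Yu. Kalmykov, hep-ph/0308216; M. Faisst, J. H. Kühn and O. Veretin, hep-ph/0403026.
7. B. A. Kniehl, J. H. Piclum and M. Steinhauser, hep-ph/0406254.
8. B. A. Kniehl and O. L. Veretin, arXiv:1401.1844; B. A. Kniehl, A. F. Pikelner and O. L. Veretin, arXiv:1503.02138.
9. A. V. Bednyakov, B. A. Kniehl, A. F. Pikelner and O. L. Veretin, arXiv:1612.00660.
10. S. P. Martin, arXiv:1604.01134; S. P. Martin and D. G. Robertson, arXiv:1907.02500; S. Dittmaier and H. Rzehak, arXiv:2203.07236.
11. S. Coleman and E. Weinberg, Phys. Rev. D7, 1888 (1973); A. Andreassen, W. Frost and M. D. Schwartz, arXiv:1408.0287.
12. S. P. Martin, arXiv:1406.2355; J. Elias-Miró, J. R. Espinosa and T. Konstandin, arXiv:1406.2652; J. R. Espinosa and T. Konstandin, arXiv:1712.08068.
13. S. P. Martin, arXiv:1508.00912. The three-loop term is from arXiv:1310.7553.
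14. C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B387, 373 (1992); G. Degrassi et al., arXiv:1205.6497.
15. K. G. Chetyrkin and M. Steinhauser, Nucl. Phys. B573, 617 (2000); K. Melnikov and T. van Ritbergen, Phys. Lett. B482, 99 (2000).
16. V. A. Smirnov, Commun. Math. Phys. 134, 109 (1990); *Applied Asymptotic Expansions in Momenta and Masses* (Springer, 2002).
17. M. Beneke, A. P. Chapovsky, A. Signer and G. Zanderighi, Phys. Rev. Lett. 93, 011602 (2004).

## Tables

**Table 1.** Electroweak contributions to $\bar m_t(M_t)-M_t$, in MeV. The coupling used in [2] corresponds to a value of $x$ larger by 3.6%, so (12) is shown for both choices.

| Order | (12), with $G_F$ | (12), coupling of [2] | Complete [2] |
|---|---|---|---|
| $\alpha$ | 12235 | 12681 | 12729 |
| $\alpha\alpha_s$ | −279 | −289 | −410 |
| $\alpha^2$ | −434 | −466 | −433 |
| $\alpha\alpha_s^2$ | −248 | −257 | −253 |
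| $\alpha^2\alpha_s$ | 158 | 170 | 133 |
| $\alpha^3$ | 31 | 34 | 67 |
| $\alpha\alpha_s^3$ | −95.9 | −99.4 | – |
| $\alpha^2\alpha_s^2$ | 19.9 | 21.4 | – |
| $\alpha^3\alpha_s$ | −10.5 | −11.7 | – |
| $\alpha^4$ | −2.7 | −3.1 | – |

**Table 2.** The ratio $\bar m_b/\hat m_b$ at $\mu=4.9$ GeV. The middle three columns have $a=0$. In the column for (9), $\bar m_b$ is expanded to first order in $x$ at fixed $\kappa$.

| $M_H$ (GeV) | $\kappa$ | One-loop term of $F_0$ | Summed | Summed, with (9) | Summed, with QCD (18) |
|---|---|---|---|---|---|
| 50 | 0.889 | −1.722 | 0.508 | 0.533 | 0.39 |
| 100 | 0.222 | 0.319 | 0.688 | 0.722 | 0.57 |
| 125.2 | 0.142 | 0.566 | 0.754 | 0.790 | 0.64 |
| 150 | 0.099 | 0.698 | 0.803 | 0.841 | 0.70 |
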